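\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\gnp}{G_{n,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A bandwidth theorem for games on perturbed graphs]{A bandwidth theorem for Maker-Breaker games on randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Maker-Breaker game on a graph, Maker claims one edge per round, Breaker claims $b$, and Maker tries to occupy a prescribed subgraph. We study these games on $G_\alpha\cup\gnp$, where $G_\alpha$ has minimum degree at least $\alpha n$. For fixed $b$ and $\alpha>1-1/r$, we show that Maker can build any spanning graph $H$ of bounded degree and bounded treewidth once $p\ge Cn^{-1/m_2^{(r)}(H)}$, where $m_2^{(r)}$ is the $r$-partite $2$-density. We also prove an analogue of the bandwidth theorem. For every graph $F$ and every large fixed bias, we determine the threshold of the $F$-factor game when $\alpha$ is slightly above $1-1/r$, and the threshold for almost perfect $F$-tilings for all but finitely many $\alpha$. The unbiased $K_t$-factor game turns out to have threshold $n^{-2/(t+1)}$ for $t\ge3$ and $0<\alpha<1/t$, and threshold $n^{-2/(t+2)}$ on $\gnp$ alone for $t\ge5$. This answers questions of Clemens, Hamann, Mogge, and Parczyk.
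\end{abstract}

\maketitle

\section{Introduction}

A positional game is given by a board and a family of winning sets. In the $(1:b)$ Maker-Breaker game, the two players claim $1$ and $b$ free elements per round, respectively, and Maker wins if she occupies a winning set. Here the board will be the edge set of an $n$-vertex graph, and the winning sets will be the copies of a graph $H$, usually also on $n$ vertices. We first recall when such copies exist at all.

\subsection{Dense graphs}
An \emph{$F$-tiling} is a collection of vertex-disjoint copies of $F$, and an \emph{$F$-factor} is a spanning $F$-tiling. By the Hajnal--Szemer\'edi theorem~\cite{HS}, minimum degree $(1-1/r)n$ forces a $K_r$-factor. Koml\'os~\cite{Kom} found the minimum degree that forces an almost spanning $F$-tiling, for every $F$.

A graph has \emph{bandwidth} at most $w$ if its vertices can be ordered so that adjacent vertices are at most $w$ positions apart. The bandwidth theorem of B\"ottcher, Schacht, and Taraz~\cite{BST} says that minimum degree $(1-1/r+o(1))n$ forces every spanning $r$-colourable graph of bounded degree and bandwidth $o(n)$.

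\subsection{Randomly perturbed graphs}
Let $G_\alpha$ denote any $n$-vertex graph of minimum degree at least $\alpha n$. Bohman, Frieze, and Martin~\cite{BFM} introduced the model $G_\alpha\cup\gnp$. They showed that it is asymptotically almost surely (a.a.s.) Hamiltonian if $\alpha>0$ and $p\ge C/n$. The same order of $p$ gives all spanning trees of bounded degree~\cite{BHKMPP}. Balogh, Treglown, and Wagner~\cite{BTW} treated $F$-factors, and B\"ottcher, Montgomery, Parczyk, and Person~\cite{BMPP} general graphs of bounded degree. Han, Morris, and Treglown~\cite{HMT} proved that the threshold for a $K_t$-factor is $n^{-2/s}$ when $2\le s\le t$ and $1-s/t<\alpha<1-(s-1)/t$; see~\cite{AKRT} for the complete picture.

\subsection{Maker-Breaker games}
If $H$ has an edge, its \emph{$2$-density} $m_2(H)$ is the maximum of $1$ and the ratios $(e(J)-1)/(v(J)-2)$ over subgraphs $J$ with at least three vertices. Otherwise $m_2(H)=0$. For fixed $H$, this parameter governs the $H$-game on $K_n$~\cite{BL} and, with some exceptions, on $\gnp$~\cite{MS,NSS}. Spanning graphs of bounded degree in $K_n$ were considered in~\cite{ABKNP}. Liebenau and Nenadov~\cite{LN} showed that, for $t\ge4$, the $K_t$-factor game on $K_n$ has threshold bias $\Theta(n^{2/(t+2)})$.

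Clemens, Hamann, Mogge, and Parczyk~\cite{CHMP} began the study of games on $G_\alpha\cup\gnp$. They settled the Hamiltonicity and connectivity games, and introduced the \emph{$r$-partite $2$-density}
\[
m_2^{(r)}(H)=\min_{V(H)=P_1\cup\dots\cup P_r}\ \max_i\, m_2(H[P_i]).
\]
For fixed $H$, $\gamma>0$ and $\alpha>1-1/(r-1)$, they proved that Maker wins the unbiased $H$-game if $p\ge n^{-1/m_2^{(r)}(H)+\gamma}$, and they expected $\gamma$ to be unnecessary. They also asked about the $K_t$-factor game. They suggested that $p=\omega(n^{-2/(t+1)})$ could suffice on the perturbed board, and noted that it was open whether the threshold on $\gnp$ is $n^{-2/(t+2)}$.

\subsection{Our results - spanning graphs on randomly perturbed boards}
Our main results show that the $r$-partite $2$-density also controls large classes of spanning graphs. The bias is a fixed integer throughout.

\begin{thm}[Bounded treewidth]\label{thm:tw}
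For all integers $r,b,\Delta\ge1$ and every $\alpha>1-1/r$ there is $C$ such that the following holds for $d=d(n)\ge1$ and $p\ge Cn^{-1/d}$. A.a.s., in the $(1:b)$ game on $G_\alpha\cup\gnp$, Maker can claim a graph that contains every $n$-vertex graph $H$ with maximum degree and treewidth at most $\Delta$ and with $m_2^{(r)}(H)\le d$.
\end{thm}

\begin{thm}[Bandwidth theorem]\label{thm:bw}
For all integers $r,b,\Delta\ge1$ and every $\alpha>1-1/r$ there are $\beta,C>0$ such that the following holds for $d\ge1$ and $p\ge Cn^{-1/d}$. A.a.s., in the $(1:b)$ game on $G_\alpha\cup\gnp$, Maker can claim a graph that contains every $n$-vertex graph $H$ such that
\begin{enumerate}
\item $H$ has maximum degree at most $\Delta$ and bandwidth at most $\beta n$, and
\item $V(H)$ has an $r$-colouring in which every monochromatic component has at most $\Delta$ vertices and $2$-density at most $d$.
\end{enumerate}
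\end{thm}

For given $\alpha$, call $\hat p$ the \emph{threshold} of a game if Maker a.a.s.\ wins for every $G_\alpha$ when $p=\omega(\hat p)$, and Breaker a.a.s.\ wins for some $G_\alpha$ when $p=o(\hat p)$. Factors show that the bound on $p$ in both theorems is optimal.

\begin{thm}[$F$-factor game]\label{thm:factor}
For every graph $F$ there is $b_0(F)$, equal to $1$ if $F$ is a clique, with the following property. Let $1\le r<\chi(F)$, $b\ge b_0(F)$, and
\[
1-\frac1r<\alpha<1-\frac1r+\frac1{r\,v(F)}.
\]
Then the $(1:b)$ $F$-factor game on $G_\alpha\cup\gnp$ has threshold $n^{-1/m_2^{(r)}(F)}$.
\end{thm}

For $t\ge3$ and $0<\alpha<1/t$, the unbiased $K_t$-factor game therefore has threshold $n^{-2/(t+1)}$, as suggested in~\cite{CHMP}. As a connected example, the square of a Hamilton cycle has treewidth at most $4$ and $2$-density $2+O(1/n)$, and it contains $\lfloor n/3\rfloor$ disjoint triangles. By Theorem~\ref{thm:tw} and Lemma~\ref{lem:breaker}, its unbiased game has threshold $n^{-1/2}$ for $0<\alpha<1/3$.

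For almost perfect tilings we can treat all but finitely many $\alpha$. Let $D(F)$ be the set of $2$-densities of subgraphs of $F$. For $d\in D(F)$, consider the partitions of $V(F)$ into as few parts of $2$-density at most $d$ as possible. Let $r_d+1$ be the number of parts, and let $z_d\,v(F)$ be the smallest size of a part in any such partition. Put
\[
\alpha_d(F)=1-\frac{1-z_d}{r_d}\ \text{ if }r_d\ge1,
\qquad \alpha_d(F)=0\ \text{ if }r_d=0.
\]
Thus $\alpha_0(F)$ is the constant in Koml\'os's theorem.

\begin{thm}[Tiling game]\label{thm:tiling}
Let $\alpha\in(0,1)$ differ from all the numbers $\alpha_d(F)$. Let $d\in D(F)$ be least with $\alpha_d(F)<\alpha$, and suppose that $d>0$. For $b\ge b_0(F)$ and every small enough $\eps>0$, the $(1:b)$ game on $G_\alpha\cup\gnp$ in which Maker needs an $F$-tiling of at least $(1-\eps)n$ vertices has threshold $n^{-1/d}$.
\end{thm}

For $F=K_t$, $3\le s\le t$ and $1-s/t<\alpha<1-(s-1)/t$, this threshold is $n^{-2/(s+1)}$.

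\subsection{Our results - fixed graphs and random boards}
The same tools remove the $\gamma$ from the result of~\cite{CHMP}.

\begin{thm}[$H$-game]\label{thm:fixed}
Let $r\ge2$, $b\ge1$, $\alpha>1-1/(r-1)$, and let $H$ be a fixed graph with $\chi(H)>r$. There is $C$ such that, for $p\ge Cn^{-1/m_2^{(r)}(H)}$, Maker a.a.s.\ wins the $(1:b)$ $H$-game on $G_\alpha\cup\gnp$.
\end{thm}

Together with a deterministic lemma of Liebenau and Nenadov, they also answer the question about $\gnp$.

\begin{thm}[$K_t$-factor game on $\gnp$]\label{thm:gnp}
For $t\ge4$ and $b\ge1$ there are $c,C>0$ such that, in the $(1:b)$ $K_t$-factor game on $\gnp$, a.a.s.\ Maker wins if $p\ge Cn^{-2/(t+2)}$, and Breaker wins if $t\ge5$ and $p\le cn^{-2/(t+2)}$.
\end{thm}

The difficulty on the perturbed board is that Breaker sees the random edges. He can therefore shape Maker's dense graph to avoid them, which rules out the usual approach of preparing the dense graph before exposing $\gnp$. We isolate a property of sparse graphs, called \emph{richness}, that allows them to be combined with a dense graph chosen afterwards. We then show that Maker can claim a rich graph at the optimal probability.

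\subsection*{Organization of the paper}
Section~\ref{sec:prel} collects tools. Section~\ref{sec:strategy} gives the strategy that Maker uses in all games on the perturbed board. Theorems~\ref{thm:tw}, \ref{thm:bw} and~\ref{thm:fixed} are proved in Section~\ref{sec:H}, and the remaining theorems in Section~\ref{sec:tiling}. Section~\ref{sec:conc} contains remarks and open problems.

\subsection*{Notation}
All boards have vertex set $V=[n]$, and $M$ denotes Maker's graph. We take $n$ large, assume $v(F)\mid n$ when discussing $F$-factors, and omit inessential rounding. We write $x\ll y$ if $x$ is sufficiently small in terms of $y$.

\section{Preliminaries}\label{sec:prel}

\subsection{Probabilistic tools}
Besides the inequalities of Markov, Chernoff and Hoeffding, we need the container lemma (see also~\cite{ST}). Here $\Delta_\ell(\mathcal H)$ is the largest number of hyperedges that contain a given set of $\ell$ vertices.

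\begin{thm}[Proposition~3.1 in~\cite{BMS}]\label{thm:cont}
For all $h$ and $c$ there is $\delta>0$ such that the following holds. Let $\tau\in(0,1)$, and let $\mathcal H$ be a non-empty $h$-uniform hypergraph with $\Delta_\ell(\mathcal H)\le c\tau^{\ell-1}e(\mathcal H)/v(\mathcal H)$ for all $\ell\in[h]$. Then every independent set $I$ has a subset $S$ with $|S|\le h\tau v(\mathcal H)$ and $I\subseteq S\cup f(S)$, where $f(S)$ depends only on $S$ and has size at most $(1-\delta)v(\mathcal H)$.
\end{thm}

\subsection{Regularity tools}

\begin{dfn}
An \emph{$(\alpha,a,\eps)$-frame} in a graph $M$ consists of disjoint \emph{clusters} $V_1,\dots,V_k$ of equal size $m$, covering all but at most $\eps n$ vertices, and a graph $R$ on $[k]$ with $\delta(R)\ge\alpha k$, such that:
\begin{enumerate}
\item[(F1)] if $ij\in E(R)$ and the sets $X\subseteq V_i$, $Y\subseteq V_j$ have size at least $\eps m$, then $e_M(X,Y)\ge a|X||Y|$;
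\item[(F2)] for every $v\in V$, the set $N_R(v):=\{i:|N_M(v)\cap V_i|\ge am\}$ has size at least $\alpha k$.
\end{enumerate}
\end{dfn}

We identify clusters with their indices. The following two facts about $R$ are of a standard kind; compare~\cite{BST,Kom}.

\begin{lemma}\label{lem:walk}
If $\delta(R)>(1-1/r)k$, then any ordered $r$-clique $Q$ of $R$ can be turned into any other one, $Q'$, in at most $r^2$ steps, each of which changes one entry and results in an $r$-clique.
\end{lemma}

\begin{proof}
Any $r$ vertices of $R$ have a common neighbour. Suppose that the first $i-1$ entries already agree with $Q'$. For $j=i+1,\dots,r$ in turn, replace the $j$th entry by a common neighbour of $Q'(i)$ and the other $r-1$ entries. Then replace the $i$th entry by $Q'(i)$.
\end{proof}

\begin{lemma}\label{lem:frac}
Let $r\ge1$ and $0\le z<1$. Let $\pi$ be a probability measure on $[k]$ with $\pi([k]\setminus N_R(i))<(1-z)/r$ for all $i$. Then there is a random ordered clique $(Q(0),\dots,Q(r))$ in $R$, whose law is invariant under permuting the positions $1,\dots,r$, such that
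\[
(1-z)\Prob(Q(1)=i)+z\,\Prob(Q(0)=i)=\pi(i)\qquad\text{for all }i\in[k].
\]
\end{lemma}

\begin{proof}
To an ordered clique $(q_1,\dots,q_{r+1})$ associate the measure with mass $(1-z)/r$ on each of $q_1,\dots,q_r$ and mass $z$ on $q_{r+1}$. We need $\pi$ to be a convex combination of these measures. By separation, it suffices to find, for every $w\colon[k]\to\mathbb R$, one under which the mean of $w$ is at least its mean under $\pi$.

Choose each $q_j$ to maximise $w$ among the common neighbours of $q_1,\dots,q_{j-1}$. For $0\le j\le r$, every $i$ with $w(i)>w(q_{j+1})$ is a non-neighbour of one of $q_1,\dots,q_j$. These vertices therefore have $\pi$-measure at most $j(1-z)/r$. Hence the law of $w$ under the measure of this clique stochastically dominates its law under $\pi$.
\end{proof}

\subsection{Positional games tools}
The \emph{weight} of a family $\cA$ of subsets of the board is $w(\cA)=\sum_{A\in\cA}2^{-|A|/b}$. A \emph{transversal} of $\cA$ is a set that meets every member.

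\begin{thm}[Beck's criterion~\cite{Beck}]\label{thm:beck}
If $w(\cA)<1/2$, then Maker can claim a transversal of $\cA$ in the $(1:b)$ game, whoever starts.
\end{thm}

\begin{lemma}\label{lem:share}
There is $\rho=\rho(b)>0$ such that every set $E$ has a family of subsets of weight at most $e^{-\rho|E|}$, all of whose transversals contain at least $\rho|E|$ elements of $E$.
\end{lemma}

\begin{proof}
Take the subsets with more than $(1-\rho)|E|$ elements. Their weight is at most $(e/\rho)^{\rho|E|}2^{-(1-\rho)|E|/b}$.
\end{proof}

A graph is \emph{strictly $2$-balanced} if all its proper subgraphs have smaller $2$-density.

\begin{thm}[Theorem~2 in~\cite{NSS}]\label{thm:nss}
Let $J\ne K_3$ be a strictly $2$-balanced graph containing a cycle. There is $c>0$ such that, for $p\le cn^{-1/m_2(J)}$, Breaker a.a.s.\ wins the $(1:1)$ $J$-game on $\gnp$ as the second player.
\end{thm}

\section{Maker's strategy}\label{sec:strategy}

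\subsection{Claiming a copy from a dense family}
Following~\cite{NSS}, we combine containers with a transversal criterion. An \emph{embedding} is an injective homomorphism.

\begin{lemma}\label{lem:copy}
For all $K,b$ and $\xi>0$ there are $c,C_0>0$ such that the following holds for all $d\ge1$. Let $F$ be a connected graph with $2\le v(F)\le K$ and $m_2(F)\le d$. Let $U\subseteq V$ have size $N$, and let $\cT$ be a set of at least $\xi N^{v(F)}$ injections $V(F)\to U$. If $p\ge C_0N^{-1/d}$, then $\gnp$ determines a family $\cA$ of subsets of its edge set such that
\[
\Exp\,w(\cA)\le e^{-cpN^2},
\]
and every transversal of $\cA$ in $\gnp$ contains $\psi(F)$ for some $\psi\in\cT$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the hypergraph on $\binom U2$ with hyperedges $\psi(E(F))$, $\psi\in\cT$. It is $h$-uniform with $h=e(F)$ and has at least $\xi N^{v(F)}/K!$ hyperedges. Any $\ell\ge1$ edges of $F$ span at least $2+(\ell-1)/d$ vertices, so
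\[
\Delta_\ell(\mathcal H)\le K^KN^{v(F)-2-(\ell-1)/d}.
\]
Thus Theorem~\ref{thm:cont} applies with $\tau=N^{-1/d}\le p/C_0$ and some $\delta=\delta(K,\xi)$. Each resulting set $S$ has size at most $s_0:=hpN^2/C_0$. For large $C_0$, the set $A(S):=\binom U2\setminus(S\cup f(S))$ has size at least $\delta N^2/4$.

Let $\cA$ consist of the sets $A(S)\cap E(\gnp)$ with $S\subseteq E(\gnp)$. A subgraph of $\gnp$ containing no $\psi(F)$ misses one of them. Since $S$ and $A(S)$ are disjoint and $1-2^{-1/b}\ge1/(2b)$,
\[
\Exp\,w(\cA)\le\sum_S p^{|S|}\Big(1-\frac p{2b}\Big)^{|A(S)|}
\le\Big(\frac{epN^2}{s_0}\Big)^{s_0}e^{-\delta pN^2/(8b)}.
\]
For large $C_0$ this is at most $e^{-\delta pN^2/(16b)}$.
\end{proof}

\subsection{Rich graphs}
We would like to apply Lemma~\ref{lem:copy} to the family of tuples that extend well in Maker's dense graph. There are $2^{\Theta(n^2)}$ possible dense graphs, which is too many for a union bound. However, the proportion of good extensions of a tuple is a function of a special form, and such functions can be approximated by sampling.

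A \emph{box} in $V^A$ is a set $\prod_{x\in A}B_x$ with $B_x\subseteq V$. A \emph{mixture} is a convex combination of indicator functions of boxes.

\begin{dfn}
A graph $M$ on $V$ is \emph{$(K,d,\xi)$-rich} if the following holds for every connected graph $F$ with $v(F)\le K$ and $m_2(F)\le d$, every mixture $f$ on $V^{V(F)}$, and every $\tau\ge\xi$. If $f\ge\tau$ at $\xi n^{v(F)}$ or more points, then some embedding $\psi$ of $F$ into $M$ satisfies $f(\psi)\ge\tau/2$.
\end{dfn}

\begin{lemma}\label{lem:rich}
For all $K,b$ and $\xi>0$ there is $C$ such that the following holds for $d\ge1$ and $p\ge Cn^{-1/d}$. A.a.s.\ there is a family of subsets of $E(\gnp)$ of weight $o(1)$, all of whose transversals are $(K,d,\xi)$-rich.
\end{lemma}

\begin{proof}
The case $v(F)=1$ is trivial. Take $c$ from Lemma~\ref{lem:copy} with $\xi/4$ in place of $\xi$, and let $s=\lfloor cnp/(4K)\rfloor$. Consider a graph $F$ as in the definition, a sequence of $s$ boxes, an integer $j\le s$ and a set $W\subseteq V$. Let $\cT$ be the set of injections that avoid $W$ and lie in at least $j$ of the boxes. Whenever $|\cT|\ge\xi n^{v(F)}/4$, take the family given by Lemma~\ref{lem:copy} with $U=V$.

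As $np\ge C$, the number of choices is $O(s\,2^{Kns+n})\le e^{cpn^2/2}$. Hence the union $\cA$ of these families a.a.s.\ has weight $o(1)$. We may also assume that $e(\gnp)\le pn^2$. Then the set $W_0$ of vertices of degree above $D:=16Knp/\xi$ has size at most $\xi n/(8K)$. Since $F$ is connected, at most $nD^K$ of its embeddings into $\gnp$ avoid $W_0$.

Now let $f$ and $\tau$ be as in the definition. Sample $s$ boxes independently from the distribution defining $f$, and \emph{accept} a point if it lies in at least $3\tau s/4$ of them. Put $q=e^{-\xi^2s/8}$. By Hoeffding's inequality, a point with $f\ge\tau$ is rejected with probability at most $q$, and a point with $f<\tau/2$ is accepted with probability at most $q$. By Markov's inequality there is a sample for which
\begin{itemize}
\item at most $3qn^{v(F)}$ points with $f\ge\tau$ are rejected, and
\item at most $3qnD^K$ embeddings of $F$ into $\gnp-W_0$ with $f<\tau/2$ are accepted.
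\end{itemize}
The number $q$ is exponentially small in $np$, while $D^K$ is polynomial in $np$. So $3qD^K\le\xi/(8K)$ if $C$ is large.

Form $W$ by adding to $W_0$ one vertex from each embedding in the second item. Then $|W|\le\xi n/(4K)$, and at least $\xi n^{v(F)}/4$ accepted injections avoid $W$. Every transversal of $\cA$ contains $\psi(F)\subseteq\gnp$ for one such injection $\psi$. By the choice of $W$, we have $f(\psi)\ge\tau/2$.
\end{proof}

\subsection{Playing on the whole board}

\begin{prop}\label{prop:maker}
For all $b$ and $0<\alpha'<\alpha$ there is $a>0$ such that, for every $\eps>0$, there is $k_1$ with the following property. For all $K$ and $\xi>0$ there is $C$ such that, if $d\ge1$ and $p\ge Cn^{-1/d}$, then a.a.s.\ Maker can claim, in the $(1:b)$ game on $G_\alpha\cup\gnp$, a $(K,d,\xi)$-rich graph that has an $(\alpha',a,\eps)$-frame with at most $k_1$ clusters.
\end{prop}

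\begin{proof}
Let $\gamma=\alpha-\alpha'$ and $a=\rho(b)\gamma/8$. We may assume that $\eps\le\gamma/8$. The degree form of the Regularity Lemma~\cite{KS}, applied to $G_\alpha$, gives $k\le k_1$ clusters of size $m$ that cover all but $\eps n$ vertices. It also gives a graph $R$ with $\delta(R)\ge\alpha'k$ whose edges correspond to $\eps$-regular pairs of density at least $\gamma/4$. By counting neighbours, every vertex has at least $\gamma m/8$ neighbours in each of at least $\alpha'k$ clusters. This is an $(\alpha',\gamma/8,\eps)$-frame in $G_\alpha$.

\medskip
{\bf Strategy description:}
Apply Lemma~\ref{lem:share} to every edge set $E_{G_\alpha}(X,Y)$ as in (F1), and to every edge set $E_{G_\alpha}(v,V_i)$ of size at least $\gamma m/8$. Let $\cA$ be the union of the resulting families and the family from Lemma~\ref{lem:rich}. Maker claims a transversal of $\cA$.

\medskip
{\bf Strategy discussion:}
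There are at most $4^n$ edge sets of the first kind, each of size $\Omega(n^2)$, and at most $kn$ of the second kind, each of size $\Omega(n)$. So a.a.s.\ $w(\cA)=o(1)$, and Maker succeeds by Theorem~\ref{thm:beck}. Her graph is rich and contains a $\rho$-fraction of each of these edge sets, which gives the required frame.
\end{proof}

\section{$H$-games}\label{sec:H}

\subsection{Embedding boundedly many vertices}
A \emph{piece} of a graph is a set of at most $K$ vertices that induces a connected graph of $2$-density at most $d$. Suppose that some disjoint pieces are given. A map $\varphi$ from the vertices to $[k]$ is \emph{admissible} if it maps every edge that is not inside one of these pieces to an edge of $R$.

\begin{lemma}\label{lem:step}
For all $L$ and $a,\lambda\in(0,1]$ there is $c=c(L,a,\lambda)>0$ such that the following holds when $\eps\ll a,\lambda,1/L$ and $\xi\ll\eps,1/k$. Let $M$ be $(K,d,\xi)$-rich and have an $(\alpha,a,\eps)$-frame with $k$ clusters. Let $J$ be a graph on at most $L$ vertices, let $A$ be a union of disjoint pieces of $J$, and let $\varphi$ be admissible. For $x\in V(J)$ let $C_x\subseteq V_{\varphi(x)}$ have size at least $\sqrt\eps\,m$. Let $B=\prod_{x\in A}B_x$ be a random box with $B_x\subseteq C_x$ and $|B_x|\ge\lambda|C_x|$.

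Then there is an embedding $\psi\in\prod_{x\in A}C_x$ of $J[A]$ into $M$ such that
\begin{enumerate}
\item $\Prob(\psi\in B)\ge c$, and
\item for every $y\notin A$, at least $c|C_y|$ vertices of $C_y$ are adjacent in $M$ to all of $\psi(N_J(y)\cap A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge of $J$ \emph{dense} if it is not inside a piece. Fix a value of $B$ and choose the images of the vertices one at a time, from $B_x$ for $x\in A$ and from $C_y$ for $y\notin A$. After each choice, restrict the sets of the later dense neighbours to the neighbourhood of the chosen vertex. By (F1), all but $L\eps m$ of the choices retain an $a$-fraction of each of these sets. Hence a uniformly random point of $B\times\prod_{y\notin A}C_y$ maps all dense edges to edges of $M$ with probability at least $2^{-L}a^{L^2}$.

Given $\psi\in V^A$, extend it by independent uniform images in the sets $C_y$, $y\notin A$. Let $g(\psi)$ be the probability that $\psi\in B$, that different pieces have disjoint images, and that all dense edges are mapped to edges of $M$. The function $g$ vanishes outside $\prod_{x\in A}C_x$, and its mean there is at least $\theta:=\lambda^L2^{-L}a^{L^2}/2$.

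No dense edge lies inside a piece. So, once $B$ and all other images are fixed, the allowed images of one piece form a box. Consequently, averaging $g$ over all pieces but the first gives a mixture $f$. It is at least $\theta/2$ on at least a $\theta/2$-fraction of the product of the sets $C_x$ of that piece. By richness, we can embed the first piece so that $f\ge\theta/4$. We fix this embedding and repeat the argument with the next piece. In the end $g(\psi)\ge\theta/4^L=:c$, which gives all the assertions.
\end{proof}

When no box is specified, we apply the lemma with $B_x=C_x$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Apply Proposition~\ref{prop:maker} with $1-1/(r-1)<\alpha'<\alpha$, $K=v(H)$ and $d=m_2^{(r)}(H)$. Then $R$ contains an $r$-clique. Map the parts of an optimal partition of $H$ to its vertices, take the components of the parts as pieces, and apply Lemma~\ref{lem:step}.
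\end{proof}

\subsection{Embedding spanning graphs}
The following notion covers the graphs in Theorems~\ref{thm:tw} and~\ref{thm:bw}. Distances are measured in $H$.

\begin{dfn}
An $n$-vertex graph $H$ is \emph{$(r,d,K,\zeta)$-splittable} if there are a partition $V(H)=P_1\cup\dots\cup P_r$ with all $m_2(H[P_i])\le d$, and a set $Z$ of at most $\zeta n$ vertices, partitioned into \emph{groups}, such that:
\begin{enumerate}
\item every component of every $H[P_i\setminus Z]$ has at most $K$ vertices;
\item every group lies in one $P_i$ and has at most $K$ vertices, at pairwise distance at most $K$;
\item vertices in different groups are at distance at least $3$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:embed}
Let $r,\Delta\ge1$, $K\ge3$, $a,\gamma\in(0,1)$ and $\zeta=\gamma/(4\Delta+4)$. There is $\eps>0$ such that, for every $k_1$, there are $\beta,\xi>0$ for which the following holds for large $n$ and all $d\ge1$. Let $M$ be $(K,d,\xi)$-rich and have a $(1-1/r+\gamma,a,\eps)$-frame with $k\le k_1$ clusters. Then $M$ contains every $(r,d,K,\zeta)$-splittable graph $H$ on $n$ vertices with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
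\end{thm}

We embed all of $H$ except a small set of \emph{holes}, and fill the holes with the switching argument of~\cite{BMPP}. The vertices to be switched, called \emph{connectors}, are embedded early, using multiplicative weights.

\begin{proof}
Let $L=(\Delta+1)^2K$. With the notation of Lemma~\ref{lem:step}, put
\[
c_1=\tfrac\gamma2\,c(L,a,a/2),\qquad \lambda=\min\{a/2,c_1/4\},\qquad c=\min\{c_1,c(L,a,\lambda)\}.
\]
Choose
\[
\beta,\xi\ll1/k_1,\eps\qquad\text{and}\qquad\eps\ll\eta\ll\mu\ll c,a,\gamma,1/L,1/r.
\]
We will often use that
\begin{equation}\label{eq:common}
\text{any $r$ of the sets $N_R(i)$, $N_R(v)$ have at least $\gamma k$ common elements.}
\end{equation}

\medskip
{\bf Step 1: holes and connectors.}
At least $n/2$ vertices lie outside $Z\cup N_H(Z)$, and we may assume that $P_1$ contains $n/(2r)$ of them. Among these, greedily choose a set $X$ of $c_0n$ vertices at pairwise distance at least $3K$, where $c_0=c_0(r,\Delta,K)>0$. Some interval $I$ of length $\mu n$ in the bandwidth order contains at least $c_0\mu n$ vertices of $X$. Reorder $V(H)$ by the distance of each position from the middle of $I$. Now $I$ comes first, and the bandwidth is at most $3\beta n$. In particular, vertices at distance at most $3K$ are at most $\ell:=9K\beta n$ positions apart.

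A \emph{type} is a tuple $(A_0,\dots,A_r)\in[k]^{r+1}$ in which $A_1,\dots,A_r$ form a clique and $A_0$ is adjacent to $A_2,\dots,A_r$. By~\eqref{eq:common}, the number $T$ of types is at least $\gamma^rk^{r+1}$. Cut $I$ into $T\lceil4/c_0\rceil$ \emph{segments} of equal length. In at least $T$ of them, $X$ has density at least $c_0/2$. Distribute the segments equally among the types so that every type gets one of these.

Cut the rest of the order into $s$ segments of equal length, where $\beta\ll1/s\ll\eps,1/k_1$. Cut every segment into \emph{windows} of length between $\ell$ and $2\ell$. A vertex is \emph{inner} unless it lies in the first $r^2+1$ windows or the last window of its segment. Since $\beta$ is small, all but at most $\eps m$ vertices are inner, and each type has at least $2q$ inner vertices of $X$ in its segments, where
\[
q=\frac{c_0^2\mu n}{30T}.
\]
For each type, declare $q$ of these to be its \emph{connectors}. From the remaining ones, over all types, choose a set $W$ of $\eta n$ \emph{holes}.

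Our pieces are the components of the graphs $H[P_i\setminus(Z\cup W)]$ and of $H[Z]$. They partition $V(H)\setminus W$.

\medskip
{\bf Step 2: assigning vertices to clusters.}
Every segment $S$ will have an ordered $r$-clique $Q_S$. For a segment of type $(A_0,\dots,A_r)$ it is $(A_1,\dots,A_r)$; the others are chosen below. Give every window the clique of its segment, except that the first $r^2$ windows follow a sequence from Lemma~\ref{lem:walk} that starts at the clique of the preceding segment, if there is one. Thus the cliques of consecutive windows differ in at most one entry.

If $x$ belongs to a group or has a neighbour in one, then this group is unique, and we let $Q_x$ be the clique of the window containing its first vertex. Otherwise let $Q_x$ be the clique of the window containing $x$. Define $\varphi$ on $H-W$ as follows.
\begin{itemize}
\item A connector of type $(A_0,\dots,A_r)$ is sent to $A_0$.
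\item Every other $x\in P_i\setminus Z$ is sent to $Q_x(i)$.
\item All vertices of a group are sent to one common neighbour of their clique.
\end{itemize}
If $xy\in E(H)$, then $Q_x$ and $Q_y$ come from equal or consecutive windows. Hence $Q_x(i)Q_y(j)\in E(R)$ whenever $i\ne j$. If $x$ is an inner vertex of $S$, then $x$ and all its neighbours have the clique $Q_S$. It follows that $\varphi$ is admissible.

Assign the groups whose first vertex lies in $I$ one after another, each to the allowed cluster that has so far received the fewest vertices of $Z$. By~\eqref{eq:common}, a cluster receives at most $2\mu n/(\gamma k)$ vertices in this way. Also, a cluster occurs in at most $(r+1)k^r$ types, and each type accounts for $\mu n/T$ vertices. Therefore
\begin{equation}\label{eq:early}
\text{each cluster receives at most $\sqrt\mu\,m$ of the first $\mu n+2\ell$ vertices.}
\end{equation}

Let $t_i$ be $(1-\eta/2)m$ minus the number of inner vertices of $I\setminus W$ sent to $i$. Then
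\[
\sum_it_i\ge(1-\eta/2)(1-\eps)n-(|I|-\eta n)\ge n-|I|.
\]
Put $\pi(i)=t_i/\sum_jt_j$. Since $\pi(i)\ge(1-\gamma/2)/k$, every non-neighbourhood in $R$ has measure at most $1/r-\gamma/2$. The proportion $z$ of vertices outside $I$ that belong to $Z$ is at most $2\zeta<\gamma/2$, so Lemma~\ref{lem:frac} applies.

For each segment $S$ outside $I$, draw $(Q_S(0),\dots,Q_S(r))$ independently from the resulting distribution. Send the groups that start in $S$ and have the clique $(Q_S(1),\dots,Q_S(r))$ to $Q_S(0)$, and assign the remaining groups in any allowed way. The expected number of inner vertices outside $I$ sent to $i$ is at most $\pi(i)(n-|I|)\le t_i$. Each segment contributes at most $n/s$. By Hoeffding's inequality we can therefore fix an outcome in which this number is at most $t_i+\eps m$ for all $i$. Adding the vertices that are not inner, we get
\begin{equation}\label{eq:load}
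|\varphi^{-1}(i)|\le(1-\eta/3)m\qquad\text{for all }i\in[k].
\end{equation}

\medskip
{\bf Step 3: the embedding process.}
The \emph{unit} of a hole or connector is the union of the pieces that meet its closed neighbourhood. Different units are at distance at least $3$. We build an embedding $\psi$ of $H-W$ by treating first the units of the holes, then the units of the connectors, and then the remaining pieces in the order of their first vertices.

For a vertex $x\notin W$ that is not yet embedded, let $C_x$ be the set of unused vertices of $V_{\varphi(x)}$ that are adjacent to the images of all embedded neighbours of $x$. To embed the next unit or piece $A$, we apply Lemma~\ref{lem:step} to the graph induced by $A$ and its unembedded neighbours in $H-W$. For units we use the random boxes described in Step~4.

We must check that $|C_x|\ge\sqrt\eps\,m$ at all times. As long as $x$ has no embedded neighbour, \eqref{eq:load} gives $|C_x|\ge\eta m/3$. At most $\Delta$ applications of the lemma embed neighbours of $x$, and each retains a $c$-fraction of $C_x$. Apart from this, $C_x$ only loses vertices that are used.

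Suppose first that $x$ has a neighbour in a unit. Everything embedded before $x$ then lies among the first $\mu n+2\ell$ vertices, so~\eqref{eq:early} gives
\[
|C_x|\ge c^\Delta m/2-\sqrt\mu\,m\ge\sqrt\eps\,m.
\]
Otherwise, consider the pieces embedded from the time of the first neighbour of $x$ until the time of $x$. All of them start at most $\ell$ positions before $x$, and none starts after $x$. They contain at most $K(\ell+1)\le\eps m$ vertices, so
\[
|C_x|\ge c^\Delta\eta m/3-\eps m\ge\sqrt\eps\,m.
\]
Hence the process embeds all of $H-W$.

\medskip
{\bf Step 4: the boxes for the units.}
When a unit is embedded, its vertices have no embedded neighbours. By~\eqref{eq:early}, each of their sets $C_x$ then misses at most $\sqrt\mu\,m$ vertices of its cluster.

Let $w$ be a hole in a segment of type $(A_0,\dots,A_r)$. By~\eqref{eq:common} and (F1), at least $\gamma k(1-r\eps)m\ge\gamma n/2$ vertices $v$ satisfy $A_1,\dots,A_r\in N_R(v)$. Choose one of them uniformly at random. Put $B_x=C_x\cap N_M(v)$ for $x\in N_H(w)$, and $B_x=C_x$ for the other vertices of the unit. Then $|B_x|\ge a|C_x|/2$. By Lemma~\ref{lem:step}(1), the common neighbourhood $Y_w$ of $\psi(N_H(w))$ satisfies
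\[
|Y_w|\ge c_1n.
\]
If $w$ is isolated, we simply take $Y_w=V$.

A connector $u$ \emph{serves} a pair $(v,w)\in V\times W$ if
\[
\psi(N_H(u))\subseteq N_M(v)\qquad\text{and}\qquad\psi(u)\in Y_w.
\]
The pair \emph{fits} a type $(A_0,\dots,A_r)$ if $A_1,\dots,A_r\in N_R(v)$ and $|Y_w\cap V_{A_0}|\ge c_1m/2$.

Every pair fits at least $c_1\gamma^rT/3$ types. Indeed, there are at least $c_1k/3$ choices for $A_0$. Next choose $A_2,\dots,A_r$ in turn, each in $N_R(v)$ and adjacent to $A_0$ and to the earlier ones. Finally choose $A_1\in N_R(v)$ adjacent to $A_2,\dots,A_r$. Each of these $r$ choices is subject to at most $r$ conditions, so~\eqref{eq:common} applies.

Fix a type. When embedding one of its connectors $u$, give each fitting pair the weight $2^{-j}$, where $j$ counts the earlier connectors of this type that serve it. Choose a fitting pair $(v,w)$ with probability proportional to its weight. Put $B_u=C_u\cap Y_w$, $B_x=C_x\cap N_M(v)$ for $x\in N_H(u)$, and $B_x=C_x$ otherwise. (If no pair fits the type, use $B_x=C_x$ throughout.) Then $|B_x|\ge\lambda|C_x|$ for all $x$.

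By Lemma~\ref{lem:step}(1), the pairs served by $u$ carry at least a $c$-fraction of the weight. After all $q$ connectors, the total weight is therefore at most $n^2(1-c/2)^q$. So every fitting pair is served by at least $cq/2$ connectors of this type. Summing over types, every pair is served by at least
\[
\frac{c_1\gamma^rT}{3}\cdot\frac{cq}{2}=\frac{cc_1c_0^2\gamma^r\mu n}{180}>\eta n
\]
connectors.

\medskip
{\bf Step 5: filling the holes.}
Exactly $|W|=\eta n$ vertices of $M$ are unused. Label them $v_w$, $w\in W$. Greedily choose distinct connectors $u_w$ such that $u_w$ serves $(v_w,w)$. Map $w$ to the present image of $u_w$, and move $u_w$ to $v_w$. The holes and connectors form an independent set in $H$, so none of their neighbours moves. By the definition of serving, we obtain an embedding of $H$.
\end{proof}

\subsection{Bandwidth and treewidth}

\begin{proof}[Proof of Theorems~\ref{thm:tw} and~\ref{thm:bw}]
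Choose $\gamma>0$ with $\alpha':=1-1/r+\gamma<\alpha$, and let $\zeta=\gamma/(4\Delta+4)$. By Proposition~\ref{prop:maker} and Theorem~\ref{thm:embed}, it suffices to show that the graphs $H$ in question have small bandwidth and are $(r,d,K,\zeta)$-splittable for some $K=K(r,\Delta,\zeta)$. For Theorem~\ref{thm:bw} we take $Z=\varnothing$.

Now let $H$ be as in Theorem~\ref{thm:tw}, with a partition $P_1,\dots,P_r$ witnessing $m_2^{(r)}(H)\le d$. Graphs of bounded degree and bounded treewidth have bandwidth $O(n/\ln n)$~\cite{BPTW}. They also have a partition into \emph{bags} of size at most $w=w(\Delta)$, indexed by the nodes of a forest, such that every edge lies within a bag or joins adjacent bags~\cite{DO}. Delete the edges of the forest whose bags are not joined by an edge of $H$. The forest then has maximum degree at most $w\Delta$. Root its trees, and define the depth of a vertex as the depth of its bag.

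Let $h\ge\max\{3r,1/\zeta\}$ be a multiple of $3$. Let $Z$ consist, for every $i$, of the vertices of $P_i$ whose depth is $j+3i$ modulo $h$. For some residue $j$ we have $|Z|\le n/h\le\zeta n$. The bags met by a component of $H[P_i\setminus Z]$ form a subtree of height less than $h$, so these components have bounded size.

Define the groups as the components of the graph on $Z$ that joins vertices at distance at most $2$. The depths of two such vertices differ by at most $2$ and are congruent modulo $3$. Hence they are equal, the two vertices lie in the same $P_i$, and their bags are equal or have the same parent. Each group therefore lies in one part and has at most $w^2\Delta$ vertices, at pairwise distance at most $2w^2\Delta$.
\end{proof}

\section{Tiling and factor games}\label{sec:tiling}

\subsection{Breaker's strategy}
Theorem~\ref{thm:nss} fails for triangles, since Maker can claim one as soon as $p=\omega(n^{-5/9})$~\cite{SS}. The following substitute is enough for us.

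\begin{lemma}\label{lem:triangle}
If $p=o(n^{-1/2})$, then a.a.s.\ Breaker can restrict Maker to $o(n)$ triangles in the $(1:1)$ game on $\gnp$.
\end{lemma}

\begin{proof}
Join two triangles of $\gnp$ if they share an edge, and consider the resulting classes of connected triangles. Explore the class of a given triangle by processing edges in breadth-first order, adding the triangles on each edge. As long as every new triangle brings a new vertex, the explored graph is a $2$-tree with $j$ triangles, $j+2$ vertices and $2j+1$ edges. Up to isomorphism, it is determined by the number of triangles added on each edge, which leaves at most $2^{3j+1}$ possibilities. If a new triangle brings no new vertex, then these $j+2$ vertices span a further edge.

So the expected number of triangles whose class does not form a $2$-tree is at most
\[
\sum_{j\ge1}2^{3j+1}(j+2)^2n^{j+2}p^{2j+2}=o(n).
\]
In each class that forms a $2$-tree, start from an edge and pair the two edges added with each new vertex. The pairs are disjoint, and every triangle of such a class contains one. Breaker takes an edge from each pair.
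\end{proof}

Let $b_0(F)=1$ if $F$ is a clique, and otherwise let $b_0(F)$ be the number of isomorphism types of subgraphs of $F$.

\begin{lemma}\label{lem:breaker}
Let $d'<d$ be consecutive elements of $D(F)$, and let $0<\alpha<\alpha_{d'}(F)$. There are $\eps>0$ and a graph $G_\alpha$ such that, for $b\ge b_0(F)$ and $p=o(n^{-1/d})$, a.a.s.\ Breaker can ensure that every $F$-tiling in Maker's graph misses more than $\eps n$ vertices.
\end{lemma}

\begin{proof}
Write $r=r_{d'}\ge1$ and $z=z_{d'}\le1/(r+1)$. Choose $0<\zeta<z$ with $1-(1-\zeta)/r>\alpha$. Let $G_\alpha$ be complete $(r+1)$-partite, with one class of size $\zeta n$ and $r$ classes of size $(1-\zeta)n/r$.

A copy of $F$ is \emph{light} if its intersection with every class has $2$-density at most $d'$, and \emph{heavy} otherwise. A light copy has at least $z\,v(F)$ vertices in the small class. So disjoint light copies cover at most $\zeta n/z$ vertices, and it suffices to restrict Maker to $o(n)$ disjoint heavy copies.

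Every heavy copy contains a subgraph $J$ of $\gnp$ that is minimal subject to $m_2(J)\ge d$. If $d=1$, we are done because $\gnp$ a.a.s.\ has $o(n)$ edges. If $d>1$, then $J$ is strictly $2$-balanced and contains a cycle. For each possible $J$, Breaker spends one edge per round on the strategy from Theorem~\ref{thm:nss} or Lemma~\ref{lem:triangle}. If $F$ is a clique, every heavy copy contains, within one class, the smallest clique of $2$-density at least $d$. Then one strategy suffices.
\end{proof}

\subsection{Randomly perturbed boards}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Maker's part follows from Theorem~\ref{thm:bw}. Let $d=m_2^{(r)}(F)>0$, and let $d'$ be its predecessor in $D(F)$. Then $r_{d'}\ge r$ and $z_{d'}\ge1/v(F)$. Hence $\alpha_{d'}(F)>\alpha$, and Lemma~\ref{lem:breaker} gives Breaker's part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Breaker's part is Lemma~\ref{lem:breaker}. For Maker's part, apply Proposition~\ref{prop:maker} with $\alpha_d(F)<\alpha'<\alpha$, $K=v(F)$ and a frame parameter $\eps'\ll\eps$. Fix a partition $P_0,\dots,P_{r_d}$ of $V(F)$ into parts of $2$-density at most $d$ with $|P_0|=z_dv(F)$.

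If $r_d\ge1$, apply Lemma~\ref{lem:frac} with $r=r_d$, $z=z_d$ and uniform $\pi$. To each ordered clique $Q$ allot $\lfloor(1-\eps/2)\Prob(Q)km/v(F)\rfloor$ copies of $F$, with $P_i$ assigned to $Q(i)$. If $r_d=0$, allot $\lfloor(1-\eps/2)m/v(F)\rfloor$ copies to each cluster. In both cases each cluster receives at most $(1-\eps/2)m$ vertices, and at least $(1-\eps)n$ vertices are allotted in total. Embed the copies one at a time by Lemma~\ref{lem:step}, taking for $C_x$ the unused part of the cluster of $x$.
\end{proof}

\subsection{Random boards}
Let $K_{t+1}^-$ be $K_{t+1}$ with one edge removed.

\begin{lemma}[Lemma~4.2 in~\cite{LN}]\label{lem:LN}
For $t\ge4$ and $\beta>0$ there is $\nu>0$ such that the following holds for $q\ge n^{-1/3}$ and large $n$ divisible by $t$. An $n$-vertex graph $M$ has a $K_t$-factor provided that:
\begin{enumerate}
\item $\delta(M)\ge nq/2$, and for all disjoint $X,Y$ with $|X|\ge(\ln n)/q$ and $|Y|\ge\nu n$, some vertex of $X$ has at least $q|Y|/2$ neighbours in $Y$;
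\item every set of at least $\nu nq$ neighbours of a vertex contains a $K_{t-1}$;
\item for any $t+1$ disjoint sets of size at least $n^{1-\beta}$, there is a copy of $K_{t+1}^-$ with one vertex in each.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
Since $m_2(K_{t+1}^-)<(t+2)/2$, we can fix $0<\beta\le1/2$ with $(1-\beta)/m_2(K_{t+1}^-)>2/(t+2)$. Take $\nu$ from Lemma~\ref{lem:LN}. By monotonicity we may assume that $p=Cn^{-2/(t+2)}$. Let $q=\rho(b)p/2$, which is at least $n^{-1/3}$ for large $C$.

\medskip
{\bf Strategy description:}
Maker claims a common transversal of the following families.
\begin{enumerate}
\item The families from Lemma~\ref{lem:share} for the edges at each vertex, and for the edges between each pair $X,Y$ as in Lemma~\ref{lem:LN}(1).
\item The families from Lemma~\ref{lem:copy} for $F=K_{t-1}$, every set $U$ of size $\nu nq$, and all injections into $U$.
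\item The families from Lemma~\ref{lem:copy} for $F=K_{t+1}^-$ and every sequence of $t+1$ disjoint sets of size $n^{1-\beta}$, with $U$ their union and $\cT$ their product.
\end{enumerate}

\medskip
{\bf Strategy discussion:}
In (1) we have $p|X||Y|\ge\nu n\ln n$. By Chernoff's inequality, a.a.s.\ all these pairs span at least $p|X||Y|/2$ edges and all degrees are at least $np/2$. So the families in (1) have total weight $o(1)$.

In (2), Lemma~\ref{lem:copy} applies for large $C$, because $m_2(K_{t-1})=t/2$ and
\[
p|U|^{2/t}=(\nu\rho/2)^{2/t}C^{(t+2)/t}.
\]
In (3) it applies by the choice of $\beta$. In both cases $N=|U|$ satisfies $pN=\omega(\ln n)$, so the expected total weight is at most $n^Ne^{-\Omega(pN^2)}=o(1)$. Hence Maker a.a.s.\ succeeds by Theorem~\ref{thm:beck}, and her graph satisfies the conditions of Lemma~\ref{lem:LN}.

\medskip
For Breaker, let $t\ge5$ and $p=cn^{-2/(t+2)}$. A fixed vertex $v$ a.a.s.\ has $N=(1+o(1))np$ neighbours, and given this set, the graph on it is distributed as $G_{N,p}$. The quantity $pN^{2/t}=(1+o(1))c^{(t+2)/t}$ is small if $c$ is. By Theorem~\ref{thm:nss}, Breaker can prevent a $K_{t-1}$ in this neighbourhood, so Maker cannot cover $v$.
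\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Factors for other minimum degrees}
Theorem~\ref{thm:tiling} gives a lower bound for the $F$-factor game for all but finitely many $\alpha$, but we have shown it to be tight only in the ranges of Theorem~\ref{thm:factor}. Our switching argument covers a leftover vertex using edges of $G_\alpha$. For other $\alpha$, a prescribed vertex may need random edges in order to be covered, as in Theorem~\ref{thm:gnp}. We expect the $K_t$-factor game to have threshold $n^{-2/(s+1)}$ whenever $3\le s\le t$ and $1-s/t<\alpha<1-(s-1)/t$. It also remains open whether $b_0(F)=1$ works for every $F$, and what happens when the bias grows with $n$.

\subsection{Graphs with a critical edge}
Clemens, Hamann, Mogge, and Parczyk~\cite{CHMP} also asked whether $p=\omega(n^{-2})$ suffices for the $H$-game when $\alpha>1-1/(r-1)$ and $H-e$ is $r$-colourable for some edge $e$. The answer is no. Take $r=3$ and $H=K_4$, and let $G_\alpha$ be the balanced complete tripartite graph with classes $U_i$, $i\in\mathbb Z_3$. For $p=o(n^{-3/2})$, the graph $\gnp$ is a.a.s.\ a matching.

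For each of its edges $xy$ inside a class $U_i$ and each $v\in U_{i+1}$, Breaker pairs $xv$ with $yv$. These pairs are disjoint. Every $K_4$ on the board has, for some $i$, two vertices in $U_i$ and a vertex in $U_{i+1}$. It therefore contains a pair, and Breaker wins.

\end{document}
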